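\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
 \newtheorem{thm}{Theorem}[section]
 \newtheorem{cor}[thm]{Corollary}
 \newtheorem{lem}[thm]{Lemma}
 \newtheorem{que}[thm]{Question}
 \newtheorem{rem}[thm]{Remark}

 \newcommand{\Z}{\mathbb Z}

\begin{document}

\title{Sparse maximal minor-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A graph is $H$-maximal if it has no $H$ minor but acquires one whenever an edge is added. Answering a question of Aires, we show that there is an absolute constant $C$ such that, for every $H$ with an edge, there are $H$-maximal graphs of all large orders with $|E| \leq C|V|$. For each $t \geq 30$ we construct a cubic $K_t$-maximal graph. Clique sums then show that the least asymptotic ratio $|E|/|V|$ of $K_t$-maximal graphs is $\frac32 + O(t^{-2})$. We also prove that this ratio is strictly greater than $\frac32$ for every $t \geq 5$.
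\end{abstract}

\maketitle

\section{Introduction}

Let $H$ be a graph with at least one edge. A graph $G$ is {\em $H$-maximal} if $H$ is not a minor of $G$, but is a minor of $G+e$ for every missing edge $e$. (All graphs are finite and simple.) The $K_3$-maximal graphs are the trees, and a $K_4$-maximal graph with $|V| \geq 2$ has $2|V|-3$ edges. For $K_5$, the order no longer determines the size. Planar triangulations give examples with $3|V|-6$ edges, while clique sums of the cubic Wagner graph have only about $\frac{11}{6}|V|$ edges \cite{W}.

Write $m(n,H)$ for the least size of an $H$-maximal graph of order $n$, also known as the saturation number for $H$ minors. McDiarmid and Przykucki \cite{MP} proved that $m(n,H)/n$ has a limit $\beta^-(H)$ when $H$ is $2$-connected. For connected $H$ with $\delta(H) \geq 3$, Aires \cite{A} gave the lower bound $\frac32 n$ and the upper bound $\delta(H)n+O(1)$. He also found generalized Petersen graphs that are $K_t$-maximal for $t=6,7,8$. For larger $t$, the upper bounds on $\beta^-(K_t)$ that follow from these papers grow linearly with $t$. Aires ends by asking whether the coefficient of $n$ in $m(n,H)$ can be arbitrarily large, or whether one constant serves for all $H$.

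We show that one constant serves, and that for complete graphs the coefficient tends to $\frac32$. Our starting point is the work of Eakins, Fleming, and Mattman on maximal knotless graphs \cite{EFM}, which follows that of Naimi, Pavelescu, and Pavelescu on linkless graphs \cite{NPP}. There, sparse pieces are glued to a core along cliques, in such a way that any new edge can be contracted to one that the core does not allow. The main task here is to find suitable cores.

Section~\ref{sec:cubic} gives a triangle-free cubic $K_t$-maximal graph of order $t^2-3t-2$ for every $t \geq 30$. In Section~\ref{sec:cliq}, we carry the clique sum lemmas of \cite{EFM,NPP} over to complete minors.

These are combined in Section~\ref{sec:bounds}, where we show that, for $t \geq 30$,
\[ \frac32 < \beta^-(K_t) \leq \frac32 + \frac{2}{(t+1)(t-4)}. \]
The strict lower bound holds for all $t \geq 5$.

In Section~\ref{sec:all}, which can be read on its own, we answer Aires's question. Theorem~\ref{thm:all} states that $m(n,H) \leq Cn+O_H(1)$ for an absolute constant $C$, with no assumption on the degrees or connectivity of $H$. If $H$ has a subgraph of average degree greater than $13$, we may take $C=3$.

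\section{Cubic $K_t$-maximal graphs}
\label{sec:cubic}

Fix $t \geq 30$. Let $D$ be the graph on $\Z_t$ with the $t$ {\em rim edges} $\{i,i+1\}$ and the {\em chord} $\{-1,1\}$. For each $i$, we choose a path $P_i$ in $D$ whose vertices are exactly those that are neither equal nor adjacent to $i$. Let
\[ P_1 = (3,4,\ldots,-2), \qquad P_3 = (5,6,\ldots,-2,-1,1,0), \]
let $P_{-1}$ and $P_{-3}$ be their negatives, and otherwise let $P_i = (i+2,i+3,\ldots,i-2)$. Each $P_i$ omits the four rim edges that meet $\{i-1,i,i+1\}$. The four special paths each omit one more, a different one in each case. So each path omits at most five rim edges, and each rim edge is omitted by at most five paths.

The graph $\Gamma_t$ has a vertex $(i,j)$ for each $i \in \Z_t$ and $j \in P_i$. For fixed $i$, join the vertices $(i,j)$ in the order given by $P_i$, and join the last to the first to form a cycle $C_i$. Finally, join each $(i,j)$ to $(j,i)$ by an edge, called a {\em rung}. Note that $(i,j) \mapsto (-i,-j)$ is an automorphism. The edge count in the next proof is the one used in \cite{A}.

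\begin{lem}
\label{lem:count}
The graph $\Gamma_t$ is cubic and triangle-free, has order $t^2-3t-2$, and has no $K_t$ minor.
\end{lem}

\begin{proof}
There is one rung for each of the $\binom t2-(t+1)$ non-edges of $D$. The rungs form a perfect matching, which gives the order and the degrees. A cycle of $\Gamma_t$ is either one of the $C_i$ or uses at least two rungs, so it is not a triangle. A connected graph with a $K_t$ minor has $|E|-|V| \geq \binom t2-t$, since we may take the branch sets to partition $V$. But $\Gamma_t$ is connected and has $|E|-|V| = \frac12|V| = \binom t2-t-1$.
\end{proof}

Contracting the cycles $C_i$ gives the complement of $D$ and wastes one edge in each cycle. We will use the wasted edges to supply the edges of $D$.

A {\em window} of $P_i$ is a subpath with one edge (a {\em short} window) or two edges (a {\em long} window). Given windows $W_i$ of $P_i$ and $W_j$ of $P_j$, we say $i$ and $j$ {\em clash} if $j \in W_i$ and $i \in W_j$. A {\em plan} consists of a window $W_i$ of $P_i$ for each $i$ in a set $I \subseteq \Z_t$, such that the windows are edge disjoint, at most one is long, and there are no clashes. The plan is {\em complete} if $I=\Z_t$.

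A vertex $(i,j)$ is {\em moved} if $j \in W_i$, and {\em kept} otherwise. A complete plan partitions $V(\Gamma_t)$ into the sets
\[ B_i = \{(i,j) : (i,j) \text{ is kept}\} \cup \{(j,i) : (j,i) \text{ is moved}\}. \]

\begin{lem}
\label{lem:plan}
For a complete plan, each $B_i$ is connected. The sets $B_i$ and $B_j$ are adjacent whenever $ij$ is a non-edge of $D$ or an edge of a window, with one possible exception if some window $W_k$ is long. In that case, for any $l \in W_k$, we can arrange that the exceptional pair is $kl$. This takes no change if $l$ is the middle of $W_k$, and otherwise only the reassignment of the vertex $(k,l)$.
\end{lem}

\begin{proof}
The kept vertices of $C_i$ form a path. If $(j,i)$ is moved, then its neighbor $(i,j)$ is kept, as there are no clashes. Thus $B_i$ is connected.

If $ij$ is an edge of $W_k$, then the edge from $(k,i)$ to $(k,j)$ joins $B_i$ to $B_j$. Suppose $ij$ is a non-edge of $D$. If $(i,j)$ and $(j,i)$ are both kept, use the rung between them. If $j$ is an end of $W_i$, then $(i,j) \in B_j$ has a kept neighbor on $C_i$, and similarly if $i$ is an end of $W_j$. This leaves only the pair formed by $k$ and the middle of a long window $W_k$.

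Suppose $W_k=(l,l',l'')$. Transfer $(k,l)$ from $B_l$ to $B_{l'}$. Both sets remain connected. Now the rung at $(k,l)$ joins $B_{l'}$ to $B_l$, and the kept neighbor of $(k,l)$ on $C_k$ makes $B_{l'}$ adjacent to $B_k$. The only adjacency that can be lost is that of $B_k$ and $B_l$.
\end{proof}

\begin{lem}
\label{lem:extend}
Take a plan with $|I| \leq 3$, and a set $F$ of $|I|+1$ edges of $D$ that includes the chord and all edges of the windows. Designate at most two kept vertices, on different cycles $C_i$, as protected. Then the plan extends to a complete plan in which the new windows are the edges of $E(D) \setminus F$ and the protected vertices are kept.
\end{lem}

\begin{proof}
Let $J=\Z_t \setminus I$. The set $E(D) \setminus F$ consists of $|J| \geq 27$ rim edges. Say that such an edge {\em suits} $i \in J$ if it lies in $P_i$ and contains no $j$ for which $(i,j)$ is protected. At most seven edges fail to suit a given $i$, and a given edge fails to suit at most seven elements of $J$. By Hall's theorem, we can assign the edges bijectively to $J$ so that each $i$ receives an edge $W_i$ that suits it. Do so with as few clashes as possible.

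Suppose there is a clash. It involves some $i \in J$. Write $W_i=\{p,q\}$, and rule out each $k \in J \setminus \{i\}$ for which
\begin{enumerate}
\item $W_k$ does not suit $i$, or $W_i$ does not suit $k$; or
\item $W_k$ contains a vertex $j$ with $i \in W_j$; or
\item $k \in W_p \cup W_q$.
\end{enumerate}
The first condition rules out at most $14$ values and the third at most $5$. The second rules out at most $6$, since $i$ lies in at most three windows and each $j$ lies in two rim edges. As $|J|-1 \geq 26$, some $k$ remains.

Exchange $W_i$ and $W_k$. Neither edge contains $i$ or $k$, so the windows assigned to their endpoints are unchanged. By (2) and (3), neither $i$ nor $k$ is now in a clash. This reduces the number of clashes, a contradiction.
\end{proof}

\begin{thm}
\label{thm:cubic}
For $t \geq 30$, the graph $\Gamma_t$ is $K_t$-maximal.
\end{thm}

\begin{proof}
Let $u=(a,x)$ and $v=(b,y)$ be distinct and non-adjacent. By Lemma~\ref{lem:count}, it is enough to find a $K_t$ minor in $\Gamma_t+uv$. We will specify a plan and a {\em target pair} $ij$, of one of two kinds. Either there is a long window, $ij$ is a permitted exceptional pair for it, and $F$ is the set of edges of the windows. Or there is no long window, $ij$ is an edge of $D$ lying in no window, and $F$ consists of $ij$ and the edges of the windows. In both cases $|F|=|I|+1$.

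Protect whichever of $u$ and $v$ are kept. Provided $F$ contains the chord, Lemmas~\ref{lem:extend} and \ref{lem:plan} give $t$ disjoint connected sets that are pairwise adjacent, except perhaps for $B_i$ and $B_j$. In each case below, $u$ lies in one of these two sets and $v$ in the other, so $uv$ completes the minor.

First suppose $\{a,b\}=\{3,-3\}$, say $a=3$. If $x=\pm1$, take $W_3=(-1,1)$ and $W_x=(-5,-4,-3)$, with target $\{x,-3\}$. The case $y=\pm1$ is symmetric. Otherwise, since $uv$ is not a rung, we may assume by symmetry that $x \neq -3$. Let $W_3$ be one of $(-5,-4,-3)$ and $(-3,-2,-1)$ that avoids $x$, let $W_{-3}=(-1,1)$, and take target $ab$.

From now on $\{a,b\} \neq \{3,-3\}$. We ignore the chord for the moment.

{\em Case 1: $a=b$.} The vertices $x$ and $y$ are not consecutive on $P_a$ and are not its two ends, so we may assume $y$ is not an end. Let $W_a$ be the long window with middle $y$. It avoids $x$. The target is $ay$.

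{\em Case 2: $ab \in E(D)$.} Take no windows and target $ab$.

{\em Case 3: $ab$ is a non-edge of $D$, and a long window of $P_a$ contains $b$ but not $x$.} Take it as $W_a$, with target $ab$. The same applies with $u$ and $v$ interchanged.

In what remains, every long window of $P_a$ containing $b$ contains $x$, and every long window of $P_b$ containing $a$ contains $y$. We use the following observation.

\smallskip
$(*)$ {\em If $p \neq q$ are on $P_i$ and every long window containing $p$ contains $q$, then, starting from one end of $P_i$, both are among the first three vertices, and $p$ comes before $q$.}
\smallskip

Indeed, read $P_i$ so that $p$ comes before $q$. No long window can finish at $p$, so $p$ lies in the first long window, and hence so does $q$.

Since $uv$ is not a rung, we may assume $x \neq b$. By $(*)$, we can write $P_a=(p_1,p_2,\ldots)$ with $b=p_r$, $x=p_{r'}$, and $r<r' \leq 3$.

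{\em Case 4: $bx \in E(D)$.} Take $W_a=(p_{r'},p_{r'+1})$ and target $bx$.

{\em Case 5: $bx \notin E(D)$.} Here $b=p_1$ and $x=p_3$. We claim that some long window of $P_b$ contains $x$ but not $y$. If not, then $a$ and $x$ lie in a common long window of $P_b$. This is immediate if $y \in \{a,x\}$, and otherwise follows by applying $(*)$ to $a,y$ and to $x,y$. Thus $a$ and $x$ are at distance at most two in $D$, and $x-a \in \{\pm1,\pm2,\pm3\}$. But the third vertex from either end of $P_a$ is one of $a\pm4$ and $a \pm 5$. This proves the claim.

Take that window as $W_b$, take $W_a=(p_2,p_3)$, and take target $bx$. The windows are edge disjoint because $p_2 \notin P_b$, and there is no clash because $b \notin W_a$.

It remains to deal with the chord in Cases 1--5. If it is not yet in $F$, we add the window $W_s=(-1,1)$ for some $s \in \{3,-3\} \setminus \{a,b\}$. We need only ensure that $s$ is not in a window already chosen for $1$ or $-1$. There is at most one such window, since $\{a,b\}=\{1,-1\}$ falls under Case 2. Suppose there is one. It cannot contain both $3$ and $-3$, which are at distance five in $D$. So we are done unless one of $a,b$ is $\pm 3$. In that event the window is $W_a$, because $W_b$ is chosen only when $b$ is an end of $P_a$, and neither $P_3$ nor $P_{-3}$ ends in $\pm1$. Thus $b=\pm3$. Every vertex of $W_a$ is within distance three of $b$ in $D$, so we may take $s=-b$.
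\end{proof}

\section{Clique sums of $K_t$-maximal graphs}
\label{sec:cliq}

Let $t \geq 5$. Recall that a clique sum of graphs with no $K_t$ minor has no $K_t$ minor. The two lemmas below are the analogues of \cite[Lemmas 3.2 and 3.3]{EFM}, and go back to \cite{NPP}. The triangle-free case of the second is used in \cite{A}. We include the short proofs.

\begin{lem}
\label{lem:split}
A $K_t$-maximal graph $G$ with $|V| \geq 3$ is $2$-connected. It is $K_3$, or $3$-connected, or the clique sum over an edge of two smaller $K_t$-maximal graphs, each of order at least three.
\end{lem}

\begin{proof}
An edge between two components creates no $K_t$ minor. Neither does an edge between neighbors of a cut vertex that lie on different sides of it, as the result is a clique sum of the two sides and a triangle. So $G$ is $2$-connected.

Suppose $\{x,y\}$ is a cut set, separating $G$ into induced subgraphs $G_1$ and $G_2$ that share only $x$ and $y$. Each $G_i+xy$ is a minor of $G$, so their clique sum has no $K_t$ minor. Hence $xy \in E(G)$. Any edge that could be added to $G_i$ could then be added to $G$, so each $G_i$ is $K_t$-maximal.
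\end{proof}

As in \cite{EFM,NPP}, an edge is {\em non-triangular} if it lies in no $3$-cycle.

\begin{lem}
\label{lem:glue}
Let $G$ be the clique sum over an edge $xy$ of $K_t$-maximal graphs $G_1$ and $G_2$, each of order at least three. If $xy$ is non-triangular in $G_1$, then $G$ is $K_t$-maximal.
\end{lem}

\begin{proof}
We need only consider a new edge $ab$ with $a \notin G_2$ and $b \notin G_1$. By hypothesis, $a$ misses one of $x$ and $y$, say $x$. By Lemma~\ref{lem:split}, $G_2 - y$ contains a path from $b$ to $x$. Contracting it shows that $G_1+ax$, and hence $K_t$, is a minor of $G+ab$.
\end{proof}

\section{Bounds for complete minors}
\label{sec:bounds}

We begin with the upper bound.

\begin{thm}
\label{thm:upper}
Let $t \geq 30$ and $n \geq t^2-3t-2$. Then
\[ m(n,K_t) \leq \left(\frac32+\frac{2}{(t+1)(t-4)}\right) n + \frac{t^2}{2}. \]
\end{thm}

\begin{proof}
Let $q=(t+1)(t-4)$, so that $\Gamma_t$ has $q+2$ vertices and $\frac32 q+3$ edges. Write $n-2=kq+r$ with $0 \leq r<q$. Glue $k$ copies of $\Gamma_t$ along a common edge. The result is triangle-free, so we can then glue a copy of $K_3$ to each of $r$ different edges. By Theorem~\ref{thm:cubic} and Lemma~\ref{lem:glue}, this gives a $K_t$-maximal graph of order $n$. Its size is $1+k(\frac32q+2)+2r = \frac32 n+2k+\frac r2-2$.
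\end{proof}

For the lower bound, fix $t \geq 5$. Call a vertex {\em critical} if it has degree three and its neighbors are not pairwise adjacent. We first show that the critical part of a $K_t$-maximal graph cannot be stretched. We use a lemma of Wood and Linusson \cite[Lemma 5]{WL}: for distinct vertices $p,q,r$ of a graph, either there is a $K_3$ minor with $p,q,r$ in different branch sets, or there is a vertex whose deletion leaves no two of $p,q,r$ in the same component.

\begin{lem}
\label{lem:rigid}
Let $G$ and $G'$ be $3$-connected and $K_t$-maximal. Suppose $G$ is a minor of $G'$, with branch sets $X_w$ that partition $V(G')$. Then we can choose $c_w \in X_w$ for each critical vertex $w$ of $G$ so that, for adjacent critical $w$ and $w'$, the only edge between $X_w$ and $X_{w'}$ is $c_wc_{w'}$. If $w$ and its neighbors are all critical, then $X_w=\{c_w\}$.
\end{lem}

\begin{proof}
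By the maximality of $G$, two branch sets are adjacent only if the corresponding vertices are. Let $w$ be critical, with neighbors $p,q,r$. Completing the triangle $pqr$ in $G$ creates a $K_t$ minor. That graph is the clique sum of $K_4$ and the graph $G_\Delta$ obtained from it by deleting $w$. So $G_\Delta$ has a $K_t$ minor, and is not a minor of $G'$.

In the subgraph of $G'$ induced by $X_w \cup X_p \cup X_q \cup X_r$, contract the last three sets to vertices $p,q,r$. There is no $K_3$ minor with $p,q,r$ in different branch sets, as this would give $G_\Delta$. Hence deleting some vertex $c_w$ leaves no two of them in the same component. Since $X_w$ is connected and adjacent to all three, $c_w \in X_w$. Thus each component of $X_w-c_w$ is adjacent to at most one other branch set.

Let $w'$ be a critical neighbor of $w$. Let $U$ be the union of the components of $X_w-c_w$ adjacent to $X_{w'}$ and the components of $X_{w'}-c_{w'}$ adjacent to $X_w$. The only possible neighbors of $U$ are $c_w$ and $c_{w'}$. As $G'$ is $3$-connected, $U$ is empty, which is the first assertion. If all neighbors of $w$ are critical, then $X_w-c_w$ has no neighbor other than $c_w$, so it too is empty.
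\end{proof}

Say a vertex $u$ is {\em $R$-deep} if some vertex is at distance exactly $R$ from $u$, and every vertex within distance $R+1$ of $u$ is critical.

\begin{lem}
\label{lem:deep}
There is an $R \geq 1$, depending on $t$, such that no $3$-connected $K_t$-maximal graph has an $R$-deep vertex.
\end{lem}

\begin{proof}
Otherwise, for each $R$, take such a graph $G_R$ with an $R$-deep vertex $u_R$, and a vertex $u'_R$ at distance $R$ from it. Form $G_R^+$ by attaching a copy of $K_t$ at each of $u_R$ and $u'_R$, as a clique sum over $K_1$. By the Graph Minor Theorem \cite{RS}, there are $R<S$ such that $G_R^+$ is a minor of $G_S^+$. Take the branch sets to partition $V(G_S^+)$.

The branch sets of a $K_t$ minor all meet a single block, and that block has a $K_t$ minor. So each of the two attached cliques of $G_R^+$ corresponds to an attached clique of $G_S^+$, with one vertex in each of its $t$ branch sets. The branch sets of $u_R$ and $u'_R$ have further neighbors, so they contain the cut vertices $u_S$ and $u'_S$, in some order. The other branch sets of these cliques are single vertices. Discarding them leaves $G_R$ as a minor of $G_S$, as in Lemma~\ref{lem:rigid}.

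By that lemma, $\{c_{u_R},c_{u'_R}\}=\{u_S,u'_S\}$, and a shortest path from $u_R$ to $u'_R$ gives a path of length $R$ from $u_S$ to $u'_S$. This contradicts $R<S$.
\end{proof}

\begin{thm}
\label{thm:lower}
For each $t \geq 5$ there is an $\varepsilon>0$ such that $m(n,K_t) \geq (\frac32+\varepsilon)n-3$ for all $n \geq 3$.
\end{thm}

\begin{proof}
Take $R$ from Lemma~\ref{lem:deep} and let $\sigma(G)=2|E|-3|V|+4$. We will show that $|V|-2 \leq 2^{R+4}\sigma(G)$ for every $K_t$-maximal $G$ with $|V| \geq 3$. This gives the theorem with $\varepsilon=2^{-R-5}$. Both $|V|-2$ and $\sigma$ are additive under clique sums over an edge, and $\sigma(K_3)=1$. So, by Lemma~\ref{lem:split}, we may assume $G$ is $3$-connected. Then $\sigma(G)=4+\sum_v(\deg v-3) \geq 4$. We may also assume $G \neq K_4$.

A vertex of degree three that is not critical lies in a $K_4$, and hence has a neighbor in the set $T$ of vertices of degree at least four. If $T$ is empty, then all vertices are critical. As none is $R$-deep, $G$ has diameter less than $R$, and $|V| \leq 3 \cdot 2^R$. If $T$ is not empty, then every vertex is within distance $R+1$ of a non-critical vertex, and so within distance $R+2$ of $T$. All vertices outside $T$ have degree three, so
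\[ |V| \leq 2^{R+2}\sum_{v \in T}\deg v \leq 2^{R+4}\sum_{v \in T}(\deg v-3) \leq 2^{R+4}\sigma(G). \qedhere \]
\end{proof}

Theorems~\ref{thm:upper} and \ref{thm:lower} give the following.

\begin{cor}
The ratio $\beta^-(K_t)$ exceeds $\frac32$ for every $t \geq 5$, and is $\frac32+O(t^{-2})$ as $t \to \infty$.
\end{cor}

Table~\ref{tbl:ratio} shows that $\Gamma_t$ continues the pattern of the examples of Wagner and Aires. Our proof does not cover $9 \leq t \leq 29$, and it gives no explicit value for $\varepsilon$.

\begin{table}[htb]
\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{c|ccccc}
$t$ & 5 & 6 & 7 & 8 & $\geq 30$ \\ \hline
order & 8 & 16 & 26 & 38 & $t^2-3t-2$ \\
bound & 11/6 & 23/14 & 19/12 & 14/9 & $\frac32+\frac{2}{(t+1)(t-4)}$
\end{tabular}
\end{center}
\caption{Orders of triangle-free cubic $K_t$-maximal graphs, and the resulting upper bounds on $\beta^-(K_t)$. The first four columns are from \cite{W,A}.}
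\label{tbl:ratio}
\end{table}

\begin{que}
Is $\beta^-(K_t)-\frac32$ of order $t^{-2}$?
\end{que}

\section{Bounds for arbitrary minors}
\label{sec:all}

Now let $H$ be any graph with an edge, and let $h=|V(H)|$. In this section, $n$ is large and $O(1)$ denotes a quantity bounded in terms of $H$. For $X \subseteq V(H)$, let $N(X)$ be the set of vertices outside $X$ with a neighbor in $X$.

A graph with no $H$ minor can be made $H$-maximal by adding edges. So it is enough to find a graph $G_0$ of order $n$ with no $H$ minor, such that every supergraph $G$ on the same vertices with no $H$ minor is sparse. We use three constructions, according to the structure of $H$.

Call $H$ {\em thin} if its vertices can be partitioned into classes of size at most two, so that identifying each class to a vertex gives a planar graph. Subgraphs of thin graphs are thin. A simple planar graph has an orientation with all outdegrees at most three, so a thin graph has at most $6h+h/2$ edges. Thus its average degree is at most $13$.

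The first construction uses the minor crossing number of \cite{BFM}. Its sparse part is a long path joined to two vertices, as in J{\o}rgensen's graphs \cite{J} and the related families in \cite{EFM,NPP}. All drawings and homeomorphisms are piecewise linear.

\begin{lem}
\label{lem:thick}
If $H$ is not thin, then $m(n,H) \leq 3n+O(1)$.
\end{lem}

\begin{proof}
Let $\kappa$ be the least number of crossings in a drawing, in the sphere, of any graph with an $H$ minor. Take such a drawing. We may assume the graph consists of disjoint trees $T_x$, for $x \in V(H)$, and one connecting edge for each edge of $H$. By subdividing the connecting edges and enlarging the trees, we may assume only edges of the trees are crossed.

Suppose no tree passes through two different crossings. Placing a vertex at each crossing then merges the trees in groups of at most two, and contracting each group shows that $H$ is thin. Hence some tree $T_x$ passes through two different crossings.

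Remove a small open disk around each crossing to obtain a surface $\Sigma$. The drawing meets each of the $\kappa$ boundary circles in four points, which we call {\em marked} and regard as vertices. A {\em layout} is the image of the remaining part of the drawing under a homeomorphism of $\Sigma$ that permutes the marked points. A layout has no crossings. If we add to it the two {\em diagonals} of each disk, joining opposite marked points, we obtain a graph with an $H$ minor.

Let $\Delta$ and $\Delta'$ be two disks through which $T_x$ passes, and let $z_0$ be a marked point of $\Delta'$ on $T_x$. Label the marked points of $\Delta$ as $a,b,c,d$ in cyclic order, so that the diagonal $ac$ is in $T_x$ and separates $a$ from $z_0$ in that tree. The $H$ minor survives if we replace this diagonal by a new path from $z_0$ to $a$. For each marked point $z$ not on $\Delta$, some homeomorphism of $\Sigma$ permutes the marked points, fixes $a,b,c,d$, and takes $z_0$ to $z$. Choose one, and call the resulting layout $J_z$.

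Choose three more layouts that have no unmarked point in common. To do so, perturb one layout to get a second that meets it in finitely many points, and again to get a third that avoids the unmarked ones among those points. The union of all the chosen layouts is a graph $K$ embedded in $\Sigma$, and it contains a subdivision of each of them. Subdivide further so that $K$ is simple and no two marked points are adjacent. Note that $K$ depends only on $H$.

To form $G_0$, add to $K$ both diagonals of every disk other than $\Delta$. In $\Delta$, draw a path $a,p_1,\ldots,p_\ell,c$, where $\ell=n-|V(K)|$, and join every $p_i$ to $b$ and $d$. This drawing has $\kappa-1$ crossings, so $G_0$ has no $H$ minor.

Let $G$ be a supergraph of $G_0$ on the same vertices with no $H$ minor. We consider the possible new edges at the $p_i$.

First, the path $a,p_1,\ldots,p_\ell,c$ is induced in $G$. Otherwise we could shorten it to skip some $p_i$. The shortened path and the path $b,p_i,d$ would serve as the two diagonals of $\Delta$.

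Second, an unmarked vertex $z$ of $K$ has at most two neighbors among the $p_i$. Otherwise we could skip some $p_i$ by a detour through $z$, and argue in the same way with a layout that avoids $z$.

Third, a marked point $z$ not on $\Delta$ has no neighbor $p_i$ with $i<\ell$. Otherwise the paths $z,p_i,p_{i-1},\ldots,p_1,a$ and $b,p_\ell,d$, with $J_z$ and the diagonals of the other disks, would give an $H$ minor.

Thus $G$ has at most $3\ell+O(1)$ edges.
\end{proof}

In the other two constructions, $G_0$ is a clique sum of a complete graph and some sparse pieces. Vertices with the same set of neighbors are called {\em twins}.

\begin{lem}
\label{lem:twins}
If $H$ has a set $Y$ of $24$ twins of degree $d$, where $1 \leq d \leq 4$, then $m(n,H) \leq 24n+O(1)$.
\end{lem}

\begin{proof}
For $Z \subseteq V(H)$, call a component $X$ of $H-Z$ {\em full} if $|N(X)|=d$. Say $Z$ is {\em admissible} if
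\begin{enumerate}
\item each component $X$ of $H-Z$ is a path with $|N(X)| \leq d$, and
\item for each full $X$, some vertex of $N(X)$ has only one neighbor in $X$, and that neighbor is an end of $X$.
\end{enumerate}
For example, $V(H)$ is admissible. The {\em cost} of $Z$ is $d$ times the number of full components, plus the number of vertices of $Z$ adjacent to no full component. Let $j$ be the least integer such that some admissible set $Z$ has cost at most $d(j+1)$, and fix such a $Z$.

Vertices outside $Z$ have degree at most $d+2<24$, so $N(Y) \subseteq Z$. Hence each $y \in Y$ is either a full component by itself or a vertex of $Z$ adjacent to no component. Either way, it contributes at least one to the cost. When we delete $Y$, only the $d$ vertices of $N(Y)$ can begin to contribute. So $Z \setminus Y$ is admissible in $H-Y$, with cost at most
\[ d(j+1)-24+d \leq d(j-4). \]
This cost is positive, so $j \geq 5$.

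A {\em unit} consists of a path and $d$ {\em terminals}. One terminal, the {\em root}, is joined to the first vertex of the path, and the other $d-1$ are joined to every vertex of the path. To form $G_0$, take $j$ disjoint units and make the set $Q$ of all $dj$ terminals a clique. For each $(d-1)$-subset of $Q$, add two {\em extra paths} of $h$ vertices, each completely joined to that subset. The path of each unit has $h$ vertices, except for one long path $L$, which brings the order up to $n$.

Suppose $G_0$ has an $H$ minor, and let $Z'$ be the set of vertices of $H$ whose branch sets meet $Q$. The branch sets of a component $X$ of $H-Z'$ fill an interval in one of the paths of $G_0-Q$, so $X$ is a path. The branch set of a vertex of $N(X)$ either contains one of the $d-1$ terminals completely joined to that path, or contains a root and the whole of the path before the interval. It follows that $Z'$ is admissible. Moreover, different full components lie in different units, and all terminals of the unit of a full component $X$ belong to branch sets of $N(X)$. So $Z'$ has cost at most $dj$, contrary to the choice of $j$. Thus $G_0$ has no $H$ minor.

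On the other hand, set aside any four units and any one extra path. We can find $H-Y$ as a minor of what remains, as follows. Place each full component of $H-Y-Z$ at the start of the path of its own unit, and assign the terminals of that unit to its neighbors, using (2) for the root. Assign one further terminal to each vertex of $Z \setminus Y$ that has none so far. The bound on the cost says there are enough terminals. The other components have at most $d-1$ neighbors, and go on the extra paths. This minor uses at most the first $h$ vertices of $L$, and the branch sets of $N(Y)$ are subsets of $Q$.

Now let $G$ be a supergraph of $G_0$ on the same vertices with no $H$ minor. Suppose some $z \notin Q$ has at least $25$ neighbors in $L$. Take a minor $H-Y$ as above that avoids $z$ and the unit of $L$. The subgraph induced by $L$ and $z$ has a spanning tree that includes all its edges at $z$. This tree has $24$ leaves in $L$ other than the first vertex of $L$. Add the terminals of the unit of $L$ to the branch sets of $N(Y)$, one to each. Add the tree, without these $24$ leaves, to the branch set containing the root. The leaves now serve as $Y$, a contradiction. So $G$ has at most $12n+O(1)$ edges that do not meet $Q$.

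Next, suppose $d$ terminals from $d$ different units have $24$ common neighbors in $L$ beyond its first $h$ vertices. Take a minor $H-Y$ that avoids these units, and add one of the $d$ terminals to each branch set of $N(Y)$. The common neighbors serve as $Y$, again a contradiction. So all but $O(1)$ vertices of $L$ are adjacent to terminals of at most $d-1$ units, and thus to at most $12$ vertices of $Q$. Altogether, $G$ has at most $24n+O(1)$ edges.
\end{proof}

For the last construction we need two known results. Mader \cite{M} proved that, for each $q$, there is a constant $\mu_q$ such that every graph with no $K_q$ minor has $|E| \leq \mu_q|V|$. Frederickson's $r$-divisions \cite{F} give a constant $\gamma$ with the following property. If $1 \leq r \leq p$, then the vertices of a planar graph of order $p$ can be covered by at most $\gamma p/r$ sets, each with at most $\gamma r$ vertices, of which at most $\gamma\sqrt r$ have a neighbor outside the set. Joining a large independent set to a clique, as we do below, is a standard device in saturation problems \cite{EHM,KT}.

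\begin{lem}
\label{lem:thin}
There is an absolute constant $C_0$ such that $m(n,H) \leq C_0n+O(1)$ whenever $H$ is thin, has no isolated vertex, and has no set of $24$ twins of degree at most four.
\end{lem}

\begin{proof}
Fix $r$ so large that, with $k=\lceil 2\gamma\sqrt r\,\rceil$, we have $r/\gamma-\gamma\sqrt r>2000k$. Let $q=\lceil 2\gamma r\rceil$. These are absolute constants. Mader's theorem takes care of all $H$ of bounded order, so we may assume $h>\max(2r,5000k)$. As $H$ is thin, there is a map $\pi$ from $V(H)$ onto the vertices of a planar graph $P$ that is at most two-to-one, and sends adjacent vertices to equal or adjacent vertices.

Let $I$ be a largest independent set of $H$ with $|N(I)| \leq k$. We claim that $|I| \leq 2000k$. Let $B=\pi(N(I))$. At most $k$ vertices of $I$ map into $B$. By planarity, at most $2k$ vertices of $P-B$ have three or more neighbors in $B$, and they account for at most $4k$ vertices of $I$. Also by planarity, at most $3k$ pairs occur as the set of neighbors in $B$ of a vertex of $P-B$. So at most $4k+1$ sets of size at most two occur in this way. The preimage of each has at most four vertices, and hence at most $15$ non-empty subsets. Each of these is the neighborhood of at most $23$ vertices of $H$. Thus $|I| \leq 5k+15\cdot 23(4k+1) \leq 2000k$.

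Apply Frederickson's result to $P$. One of the sets has at least $r/\gamma$ vertices. Discard those with a neighbor outside the set, and let $X$ be the preimage of the rest. Then
\[ |I|<|X| \leq q \qquad\text{and}\qquad |N(X)| \leq k. \]

To form $G_0$, take a clique $Q$ of order $h-|I|-1$ and a subset $A \subseteq Q$ of size $k$. Add an independent set $S$ of $n-|Q|$ vertices, each joined to all of $A$. In an $H$ minor of $G_0$, at least $|I|+1$ branch sets would miss $Q$. They would be single vertices of $S$, and would correspond to an independent set of $H$ with at most $k$ neighbors. This contradicts the choice of $I$, so $G_0$ has no $H$ minor.

Let $G$ be a supergraph of $G_0$ on the same vertices with no $H$ minor. The subgraph induced by $S$ has no $K_q$ minor. Otherwise we could use it for $X$, and place the remaining $h-|X| \leq |Q|$ vertices of $H$ in $Q$, with $N(X)$ in $A$. So $S$ spans at most $\mu_q n$ edges.

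Since $H$ has average degree at most $13$, at least half of its vertices have degree at most $26$. As $|I|+k<h/2$, one of them, say $w$, is outside $I \cup N(I)$. Suppose some $s \in S$ has $26$ neighbors in $Q \setminus A$. Place $w$ at $s$, place $I$ elsewhere in $S$, place $N(I)$ in $A$, and place $N(w) \setminus N(I)$ among those $26$ neighbors. The remaining vertices of $H$ exactly fill the rest of $Q$. This makes $H$ a subgraph of $G$, a contradiction. So each vertex of $S$ has at most $k+25$ neighbors in $Q$, and $G$ has at most $(\mu_q+k+25)n+O(1)$ edges.
\end{proof}

\begin{thm}
\label{thm:all}
There is an absolute constant $C$ such that $m(n,H) \leq Cn+O_H(1)$ for every graph $H$ with at least one edge. If $H$ has a subgraph of average degree greater than $13$, then $m(n,H) \leq 3n+O_H(1)$.
\end{thm}

\begin{proof}
The second statement follows from Lemma~\ref{lem:thick}. If $H$ has no isolated vertex, then one of Lemmas~\ref{lem:thick}, \ref{lem:twins}, and \ref{lem:thin} applies, and the first statement holds with $C=\max(24,C_0)$.

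In general, let $H'$ be $H$ without its isolated vertices. Take an $H'$-maximal graph $G'$ of order $n-h$ and least size. Form $G_0$ by adding a set $Z$ of $h$ isolated vertices. It has no $H'$ minor, and so no $H$ minor. Let $G$ be a supergraph on the same vertices with no $H$ minor. An $H'$ minor in $G$ must use at least two vertices of $Z$, or the unused ones would complete it to an $H$ minor. Hence $G-Z=G'$, and the neighbors in $G'$ of each vertex of $Z$ are pairwise adjacent, so there are fewer than $h$ of them. Thus $m(n,H) \leq m(n-h,H')+2h^2$.
\end{proof}

\begin{rem}
It matters that only one minor is excluded. The graphs of treewidth at most $k$ are defined by finitely many excluded minors, and the edge maximal ones have $kn-\binom{k+1}{2}$ edges for $n \geq k$ (see \cite{MP}). The analogue of Theorem~\ref{thm:all} for subdivisions fails for stars, as noted in \cite{A}.
\end{rem}

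The constant that comes from Lemma~\ref{lem:thin} is very large, and we have not tried to optimize it. Since $m(n,K_{3,3})=\frac94n+O(1)$ \cite{A}, no constant below $\frac94$ is possible.

\begin{que}
Does Theorem~\ref{thm:all} hold with $C=3$ for every $H$?
\end{que}

\end{document}
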